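\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tight Bounds for Black-Box Mechanism Design with Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A black-box transformation turns an allocation algorithm, which it may only query, into an incentive compatible mechanism. Gergatsouli, Lucier and Tzamos considered one additive buyer with independent values for $n$ goods and a downward-closed feasibility constraint. They showed that a transformation making $e^{n^\epsilon}$ queries can be forced to lose a factor of order $n^{1/4}$ in expected welfare.

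We determine the optimal loss, under the normalization that each good is feasible on its own. With $q$ queries it is $\Theta(\sqrt{n/\log q})$, for all $n\le q\le e^{n/20}$. The lower bound uses only the values $0$, $1$ and $2$. It holds even if the transformation can test feasibility directly and is only approximately incentive compatible.

For $n$ single-parameter agents and dominant strategies we obtain two positive results. Polynomial time suffices to lose only a factor $O(\log\log n)$, improving on the known $O(\log n)$. With unrestricted computation, quasi-polynomially many queries suffice to retain a $1-\eps$ fraction of the expected welfare.
\end{abstract}

\section{Introduction}

How much welfare must be given up to make an algorithm truthful, if we cannot look inside it? Black-box reductions make this question precise. A transformation knows the prior over the agents' values and may query an algorithm $A$ whose outputs satisfy an unknown feasibility constraint. It must simulate a feasible, incentive compatible mechanism. We judge it by the number of queries it makes on each input, and by its \emph{loss}: the worst-case ratio between the expected welfare of $A$ and that of the mechanism.

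For Bayesian incentive compatibility (BIC) and single-parameter agents, Hartline and Lucier~\cite{HL10} gave an efficient reduction that preserves almost all of the welfare. Such reductions also exist for multi-dimensional types~\cite{HKM15,BH11,DHKN17}, but their cost grows with the size of the type space, which is exponential for an additive buyer. Gergatsouli, Lucier and Tzamos~\cite{GLT19} showed that this obstacle is real. For a single additive buyer with independent values for $n$ goods, $e^{n^\epsilon}$ queries do not suffice to avoid a loss of order $n^{1/4}$. Their work left the correct rate undetermined. It also asked whether the $O(\log n)$ loss known for dominant strategy incentive compatibility (DSIC) with single-parameter agents can be reduced to a constant.

\subsection{Our Results}

Throughout, feasibility constraints are downward-closed and contain all singletons.

Our main result is that the optimal loss for an additive buyer is $\Theta(\sqrt{n/\log q})$, for every query budget $n\le q\le e^{n/20}$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). With polynomially many queries the loss is $\Theta(\sqrt{n/\log n})$. With $e^{n^\epsilon}$ queries it is $\Theta(n^{(1-\epsilon)/2})$, and a constant loss requires $e^{\Omega(n)}$ queries. The same tight bound holds for maximal-in-distributional-range (MIDR) transformations with $n$ single-parameter agents, the other setting of~\cite{GLT19}.

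The hard instance is very simple. A seller can deliver any $k$ of the $n$ goods, and the algorithm returns the buyer's $k$ favorites. This algorithm is already optimal and truthful. The transformation cannot verify this, however, and to remain truthful for similar-looking algorithms it must discard almost all of the welfare. Apart from the exponent, the lower bound strengthens that of~\cite{GLT19} in three ways. Values are bounded by $2$, instead of growing like $n^{1/4}$. The transformation may query a membership oracle for the constraint. And the buyer may be allowed to gain $O(\log q)$ by lying.

We then turn to DSIC transformations for single-parameter agents. We give a polynomial-time transformation with loss $O(\log\log n)$ (Theorem~\ref{thm:loglog}). We also show that, for every fixed $\eps>0$, a $1-\eps$ fraction of the welfare can be retained with $n^{O(\log n)}$ queries, although with exponential side computation (Theorem~\ref{thm:quasi}). Gergatsouli et al.\ conjectured that their MIDR impossibility has a DSIC counterpart. In our setting, Theorem~\ref{thm:quasi} rules out any counterpart that asserts a query lower bound of $e^{n^\epsilon}$. We do not settle whether constant loss is possible in polynomial time.

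\subsection{Further Related Work}

Our lower bound follows the plan of~\cite{GLT19}: perturb a baseline algorithm using hidden sets, and apply incentive compatibility to a typical type and a scaled hidden type. The new ingredient is the perturbation. The hidden set in~\cite{GLT19} meets the typical input in a small fraction of its goods. Ours contains the whole input and conceals it among a similar number of decoys. Hiding a random bipartition is a familiar device in value-oracle lower bounds~\cite{MSV08}, and Dughmi and Vondr\'ak~\cite{DV11} combined it with truthfulness for combinatorial auctions.

Without priors, impossibility results are due to Chawla, Immorlica and Lucier~\cite{CIL12}, Pass and Seth~\cite{PS14}, and Suksompong~\cite{S17}. The last of these treats downward-closed constraints and also allows feasibility queries. Gergatsouli, Lucier and Tzamos~\cite{GLT20} later studied the related task of making one real-valued function monotone by black-box queries.

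The $O(\log n)$ bound for DSIC transformations follows from the ascending auction of Babaioff, Lavi and Pavlov~\cite{BLP09}, as noted in~\cite{GLT19}. We know of no better general black-box bound. Afshinmehr et al.~\cite{A26} recently showed that the best approximation ratio of clock auctions, for a known downward-closed constraint, is $\Theta(\log n/\log\log n)$. So the guarantee of Theorem~\ref{thm:loglog} is out of reach for such auctions.

Our upper bounds borrow several tools. Replacing a report by a surrogate with the same distribution is from~\cite{HL10}, and choosing surrogates by a maximum-weight matching is from~\cite{HKM15,BH11}. We also use the weighted-selection argument of Yassaee, Aref and Gohari~\cite{YAG13}, the pinning argument of Montanari~\cite{M08} and Raghavendra and Tan~\cite{RT12}, and the low-degree learning algorithm of Linial, Mansour and Nisan~\cite{LMN93}.

\section{Model}

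This section fixes notation. Section~\ref{sec:lower} proves the lower bound, Section~\ref{sec:upper} proves the matching upper bound, and Section~\ref{sec:dsic} treats dominant strategies.

\subsection{Preliminaries}

An input is a vector $v\in\mathbb{R}_{\ge0}^n$. It lists either the values of one additive buyer for $n$ goods, or the values of $n$ single-parameter agents for service. An outcome is a set $Y\subseteq[n]$, with welfare $v(Y)=\sum_{i\in Y}v_i$. An \emph{instance} consists of a downward-closed family $\F\subseteq2^{[n]}$ containing all singletons, and an algorithm $A$ that maps inputs to $\F$. As in~\cite{GLT19}, we take $A$ to be deterministic.

The promise about singletons is not made in~\cite{GLT19}. It only strengthens our lower bound, which therefore applies in their model too. Our upper bounds rely on it.

The prior is a product $\D=\D_1\times\dots\times\D_n$ of finitely supported distributions. None of our query bounds depends on the support sizes. Write $\Wel(A)=\E_{v\sim\D}[v(A(v))]$, and similarly for mechanisms. Let $\mu_i=\E[v_i]$ and $\mu=\max_i\mu_i$.

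We often write $v_i=Q_i(u_i)$, where the \emph{quantile} $u_i$ is uniform on $(0,1]$ and $Q_i$ is nonincreasing. We then abbreviate $A(Q_1(u_1),\dots,Q_n(u_n))$ to $A(u)$. A mechanism converts a report into a quantile by drawing $\xi_i$ uniformly from $(0,1]$ and setting
\[
u_i=\Pr_{V\sim\D_i}[V>v_i]+\xi_i\Pr_{V\sim\D_i}[V=v_i].
\]
For fixed $\xi_i$ this is nonincreasing in the report.

\subsection{Incentive Constraints}

Incentives are evaluated in expectation over the mechanism's coins. Let $y(v)\in[0,1]^n$ be the vector of allocation probabilities on input $v$.

For a single buyer, a mechanism with expected payment $\mathrm{pay}(\cdot)$ is \emph{$\eta$-IC} if
\[
v\cdot y(v)-\mathrm{pay}(v)\ \ge\ v\cdot y(w)-\mathrm{pay}(w)-\eta
\]
for all types $v,w$ in the support of $\D$. Both BIC and DSIC correspond to $\eta=0$. Adding the constraints for $(v,w)$ and $(w,v)$ gives
\begin{equation}\label{eq:wmon}
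(w-v)\cdot y(v)\ \le\ (w-v)\cdot y(w)+2\eta .
\end{equation}
An allocation rule is \emph{MIDR}~\cite{DD09} if $v\cdot y(v)\ge v\cdot y(w)$ for all $v,w$. Read as a rule for one additive buyer, an MIDR rule is $0$-IC with zero payments.

For single-parameter agents, a mechanism is DSIC if truthful reporting maximizes each agent's expected utility whatever the others report. By Myerson's lemma~\cite{M81}, if each $y_i(v_i,v_{-i})$ is nondecreasing in $v_i$, then charging $v_iy_i(v)-\int_0^{v_i}y_i(z,v_{-i})\,dz$ gives a DSIC mechanism. A lottery over DSIC mechanisms, drawn independently of the reports, is again DSIC.

\subsection{Black-Box Transformations}

A transformation $\M$ knows $\D$, but not $\F$ or $A$. It may be randomized and adaptive. On every instance, the mechanism $\M_A$ that it simulates must output only sets in $\F$ and must satisfy the stated incentive constraint. It has \emph{query complexity} $q$ if it makes at most $q$ queries on every input.

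In the lower bound, a query may either evaluate $A$ or ask whether a given set lies in $\F$. Our upper bounds only evaluate $A$. For running times, the $\D_i$ are given as tables, and arithmetic operations and uniform random draws have unit cost.

\section{A Lower Bound for Multi-Dimensional Transformations}\label{sec:lower}

In this section there is one additive buyer and there are $n\ge2$ goods.

\begin{theorem}\label{thm:lower}
Let $n\le q\le e^{n/20}$. There are an i.i.d.\ prior on $\{0,1,2\}^n$, a cardinality constraint $\F_0$, and an exactly optimal algorithm $A_0$ for $\F_0$ with the following property. For every $\eta\ge0$ and every $\eta$-IC transformation $\M$ with query complexity $q$,
\[
\Wel(A_0)\ge\tfrac12\sqrt{n\ln q}
\qquad\text{and}\qquad
\Wel(\M_{A_0})\le180\ln q+2\eta .
\]
This holds even if $\M$ may make membership queries to the feasibility constraint.
\end{theorem}

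We first describe the idea. A typical type has value $1$ on a set $S$ of roughly $\sqrt{nt}$ goods, where $t\approx\log q$. Add a random set $P$ of decoys of about the same size, and let $T=S\cup P$. Now forbid every outcome that contains more than $4t$ goods of $T$ and more than $t$ decoys.

The proof has three steps. First, a transformation that sees only $T$ cannot tell decoys from genuine goods. Every large subset of $T$ that it tries is forbidden, so it allocates only $O(t)$ goods of $T$. Second, the type with value $2$ on $T$ could pretend to be the type with value $1$ on $S$, so the latter also receives only $O(t)$ useful goods. Third, a transformation that sees only $S$ cannot find the decoys at all. It therefore behaves in the same way when nothing has been forbidden.

\subsection{Construction}

Set
\[
t=\lceil18\ln q\rceil,\qquad k=\lfloor\sqrt{nt/2}\rfloor,\qquad p=\frac{k}{2n}.
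\]
Then $5\le t\le20\ln q\le n$, $\;2\sqrt{n\ln q}\le k\le n$, and $2pk\le t/2$. Under $\D$, each value is $2$ with probability $1/n^2$, and is otherwise drawn from $\mathrm{Bernoulli}(p)$.

Let $\F_0=\{Y:|Y|\le k\}$. Let $A_0(v)$ consist of the $k$ goods of highest value, with ties broken by index. For a downward-closed $\F\subseteq\F_0$ containing all singletons, define
\[
A_\F(v)=\begin{cases}A_0(v)&\text{if }A_0(v)\in\F,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Write $\M_\F$ for the mechanism obtained on the instance $(\F,A_\F)$. For disjoint sets $S,P$ with union $T$, we use the constraints
\begin{align*}
\F_{S,P}&=\{Y\in\F_0:\ |Y\cap T|\le4t\ \text{ or }\ |Y\cap P|\le t\},\\
\F_T&=\{Y\in\F_0:\ |Y\cap T|\le4t\}.
\end{align*}
Both are downward-closed and contain all singletons, and $\F_T\subseteq\F_{S,P}\subseteq\F_0$. We draw $(S,P)$ at random: each good independently joins $S$ with probability $p$, joins $P$ with probability $p$, and otherwise joins neither.

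\subsection{Analysis}

\begin{lemma}\label{lem:alg}
$\Wel(A_0)\ge k/4$.
\end{lemma}
\begin{proof}
The number of goods with value at least $1$ stochastically dominates $X\sim\mathrm{Bin}(n,p)$. We have $\E X=k/2$ and $\E X^2\le k/2+k^2/4$. Since $\min(X,k)\ge X-X^2/(4k)$, the welfare is at least $7k/16-1/8\ge k/4$.
\end{proof}

The next lemma supplies both indistinguishability steps.

\begin{lemma}\label{lem:hybrid}
Let $\F'$ be a fixed constraint and $\F$ a random constraint, both as above. Suppose that $\Pr[Y\in\F\triangle\F']\le q^{-3}$ for every $Y\in\F_0$. Then for every fixed input $w$ and fixed set $Z$,
\[
\bigl|\,\E|\M_\F(w)\cap Z|-\E|\M_{\F'}(w)\cap Z|\,\bigr|\le1 .
\]
\end{lemma}
\begin{proof}
Fix the coins of $\M$ and consider its run on input $w$ with constraint $\F'$. A membership query outside $\F_0$ has the same answer under every constraint. The answer to any other query is determined by whether one particular set of $\F_0$ is feasible; for an evaluation at $v$, this set is $A_0(v)$. The run thus specifies at most $q$ sets, which do not depend on $\F$. If $\F$ and $\F'$ agree on all of them, then by induction on the queries the run with $\F$ is identical. This fails with probability at most $q^{-2}\le1/n$, and an outcome has at most $n$ goods.
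\end{proof}

We now carry out the three steps. Expectations are over $(S,P)$ and the coins of $\M$.

\begin{lemma}\label{lem:T}
$\E|\M_{\F_{S,P}}(2\cdot\one_T)\cap T|\le4t+1$.
\end{lemma}
\begin{proof}
Condition on $T$. Each of its goods then lies in $P$ independently with probability $1/2$. A fixed $Y$ lies in $\F_{S,P}\setminus\F_T$ only if $m=|Y\cap T|>4t$ and $|Y\cap P|\le t<m/4$. By Hoeffding's inequality this has probability at most $e^{-m/8}\le e^{-t/2}\le q^{-3}$. Apply Lemma~\ref{lem:hybrid} with $\F'=\F_T$. By feasibility, $\M_{\F_T}$ never allocates more than $4t$ goods of $T$.
\end{proof}

\begin{lemma}\label{lem:S}
$\E|\M_{\F_{S,P}}(\one_S)\cap S|\le8t+2+2\eta$.
\end{lemma}
\begin{proof}
Fix $(S,P)$ and apply \eqref{eq:wmon} to $\M_{\F_{S,P}}$ with $v=\one_S$ and $w=2\cdot\one_T$. Coordinatewise, $\one_S\le w-v\le2\cdot\one_T$. Hence $\one_S\cdot y(v)\le2\,(\one_T\cdot y(w))+2\eta$. Take expectations and use Lemma~\ref{lem:T}.
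\end{proof}

\begin{lemma}\label{lem:base}
$\E|\M_{\F_0}(\one_S)\cap S|\le8t+3+2\eta$.
\end{lemma}
\begin{proof}
Condition on $S$. Each other good then lies in $P$ independently with probability $p/(1-p)\le2p$. A fixed $Y\in\F_0$ is missing from $\F_{S,P}$ only if $|Y\cap P|>t$. By Markov's inequality applied to $2^{|Y\cap P|}$, this has probability at most
\[
2^{-t}(1+2p)^k\le2^{-t}e^{t/2}\le e^{-t/6}\le q^{-3}.
\]
Apply Lemma~\ref{lem:hybrid} with $\F'=\F_0$, average over $S$, and use Lemma~\ref{lem:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound on $\Wel(A_0)$ follows from Lemma~\ref{lem:alg}. Some value equals $2$ with probability at most $1/n$, and in that case the welfare is at most $2k\le2n$. Conditioned on no value being $2$, the input is distributed as $\one_S$. By Lemma~\ref{lem:base},
\[
\Wel(\M_{A_0})\le8t+5+2\eta\le9t+2\eta\le180\ln q+2\eta.\qedhere
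\]
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

Consider the following transformation, which needs only sample access to the prior. Draw $v^1,\dots,v^q$ independently from $\D$. On input $v$, return the set of highest welfare under $v$ among $A(v^1),\dots,A(v^q)$ and the $n$ singletons. The list does not depend on $v$, so this rule is MIDR.

\begin{theorem}\label{thm:upper}
Let $n\ge4$ and $2\le q\le e^n$. For every product prior and every instance, this transformation satisfies
\[
\Wel(\M_A)\ge\frac1{32}\sqrt{\frac{\ln q}{n}}\;\Wel(A).
\]
\end{theorem}

We split the welfare of $A$ according to how rare the allocated values are. One sample covers the common values, and the singletons cover the very rare ones. For the values in between, we correlate a sample slightly with the true input, and show that $q$ independent samples can imitate this correlation.

Let $s=\max\{1,(\ln q)/8\}$ and $\theta=\sqrt{s/n}\le1/2$, and let $W=\Wel(\M_A)$. Write
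\[
\Wel(A)=\sum_i\E\bigl[Q_i(u_i)\one[i\in A(u)]\bigr]=W_{\rm low}+W_{\rm mid}+W_{\rm high},
\]
where the three terms come from $u_i\in(\theta,1]$, $u_i\in(\theta/s,\theta]$ and $u_i\in(0,\theta/s]$ respectively.

\begin{lemma}\label{lem:easy}
We have $\theta W_{\rm low}\le W$, $\;\theta W_{\rm high}\le eW$, and $\theta\sum_i\int_0^\theta Q_i\le esW$.
\end{lemma}
\begin{proof}
The first sample alone yields welfare $\sum_i\mu_i\Pr[i\in A(u)]$. Since $\mu_i\ge\theta Q_i(\theta)$, this is at least $\theta W_{\rm low}$.

The events ``$i$ is the only coordinate with $u_i\le1/n$'' are disjoint, and $(1-1/n)^{n-1}\ge1/e$. So the singletons give $eW\ge\sum_i\int_0^{1/n}Q_i$. As $Q_i$ is nonincreasing, it follows that $\sum_i\int_0^rQ_i\le enrW$ for every $r\in[1/n,1]$. Take $r=\theta/s=1/(\theta n)$ and $r=\theta$.
\end{proof}

We next define a coupling of two quantiles $(u,z)$. Let $C_0=(\theta,1]$, and let $C_j=(\theta2^{-j},\theta2^{1-j}]$ for $j\ge1$. Draw $z$ uniformly. With probability $1-\theta$, draw $u$ uniformly and independently. Otherwise, draw $u$ uniformly from a cell chosen as follows. If $z\in C_0$, the cell is $C_0$. If $z\in C_j$ with $j\ge1$, a fair coin chooses between $C_1$ and $C_{j+1}$, and we call the second choice a \emph{promotion}.

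Since $|C_1|=\theta/2$ and $|C_{j+1}|=|C_j|/2$ for $j\ge1$, the quantile $u$ is uniform. Let $\rho(u,z)>0$ be the joint density.

\begin{lemma}\label{lem:moment}
$\iint\rho^{3/2}\le1+3\theta^2$.
\end{lemma}
\begin{proof}
Write $\rho=1+x$, so that $\iint x=0$. On $C_1\times(0,\theta]$, which has area $\theta^2/2$, we have $x=1-\theta$. For $j\ge1$, on $C_{j+1}\times C_j$, which has area $\theta^22^{-2j-1}$, we have $x=2^j-\theta$. Elsewhere $x$ is $-\theta$ or $\theta^2/(1-\theta)$, so $|x|\le\theta$.

For $x\ge-1$, the quantity $(1+x)^{3/2}-1-\frac32x$ is at most $x^2$, because $\sqrt{1+x}\le1+x/2$. For $x\ge0$ it is also at most $x^{3/2}$, by comparing derivatives. Therefore
\[
\iint\rho^{3/2}\le1+\theta^2+\frac{\theta^2}2+\frac{\theta^2}2\sum_{j\ge1}2^{-j/2}\le1+3\theta^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mid}
$\theta W_{\rm mid}\le(4+e)W$.
\end{lemma}
\begin{proof}
If $s=1$ then $W_{\rm mid}=0$, so assume $q=e^{8s}$. For quantile profiles $u,z$, let $R(u,z)=\prod_i\rho(u_i,z_i)$ and $G(u,z)=\sum_{i\in A(z)}Q_i(u_i)$. Let $\E^*$ and $\Pr^*$ refer to the distribution with density $R$, which couples each coordinate independently.

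Let $u$ be the true profile and $z^1,\dots,z^q$ the samples, and write $R_j=R(u,z^j)$. The best sample is at least as good as the average with weights $R_j$. Also $\E[R_j\mid u,z^1]=1$ for $j\ge2$. By symmetry and Jensen's inequality, as in~\cite{YAG13},
\[
W\ \ge\ q\,\E\frac{G(u,z^1)R_1}{R_1+\dots+R_q}\ \ge\ q\,\E\frac{G(u,z^1)R_1}{R_1+q-1}\ \ge\ \frac12\,\E^*\bigl[G\,\one[R\le q]\bigr].
\]

Let $R_{-i}$ be the product $R$ without its $i$th factor. By Lemma~\ref{lem:moment}, $\E^*\sqrt{R_{-i}}\le(1+3\theta^2)^n\le e^{3s}$. Markov's inequality gives
\[
\Pr\nolimits^*[R_{-i}>q/(3s)]\le\sqrt{3s}\,e^{-s}\le1/s,
\]
where the last step uses $3s^3\le e^{2s}$. This event is independent of $z_i$.

In the $i$th term of $G$, keep only the event that $z_i\in(\theta/s,\theta]$, that coordinate $i$ is promoted, and that $R_{-i}\le q/(3s)$. On this event $Q_i(u_i)\ge Q_i(z_i)$. Moreover $z_i\in C_j$ with $2^j<2s$, so $\rho(u_i,z_i)\le3s$ and hence $R\le q$. Given such a $z$ and any $u_{-i}$, a promotion has probability $\theta/2$. Thus
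\[
W\ \ge\ \frac\theta4\Bigl(W_{\rm mid}-\frac1s\sum_i\int_0^\theta Q_i\Bigr)\ \ge\ \frac{\theta W_{\rm mid}-eW}{4},
\]
by Lemma~\ref{lem:easy}.
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:mid} give $\theta\,\Wel(A)\le(5+2e)W\le11W$. Since $\theta\ge\sqrt{\ln q/(8n)}$ and $11\sqrt8<32$, this proves Theorem~\ref{thm:upper}. Every MIDR rule is $0$-IC for an additive buyer, so Theorems~\ref{thm:lower} and~\ref{thm:upper} both apply in each of the following settings.

\begin{corollary}
For $4\le n\le q\le e^{n/20}$, the smallest loss achievable with query complexity $q$ is $\Theta(\sqrt{n/\log q})$. This holds for BIC transformations with one additive buyer and $n$ goods, and for MIDR transformations with $n$ single-parameter agents.
\end{corollary}

\section{DSIC Transformations for Single-Parameter Agents}\label{sec:dsic}

From now on there are $n\ge4$ single-parameter agents. We assume $\mu_i>0$ for all $i$, since any other agent can be fixed at value $0$ and never served.

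\begin{theorem}\label{thm:loglog}
There is a polynomial-time DSIC transformation with $\Wel(\M_A)\ge\Wel(A)/O(\log\log n)$ for every product prior and every instance.
\end{theorem}

\begin{theorem}\label{thm:quasi}
For each $\eps\in(0,1)$ there is a DSIC transformation with query complexity $(n/\eps)^{O(\eps^{-1}\log(n/\eps))}$ such that $\Wel(\M_A)\ge(1-\eps)\Wel(A)$ for every product prior and every instance.
\end{theorem}

The argument of Section~\ref{sec:lower} compares two inputs that differ in many coordinates. A DSIC constraint compares inputs that differ in only one, so a violation can be found and repaired locally. It is therefore enough to build a rule that is close to monotone on average. We begin with the repair.

\subsection{Repairing Monotonicity}

Partition each agent's quantiles into at most $L+1$ intervals, called \emph{levels}, numbered in increasing order of value. A report with quantile $0$ is placed in the highest level. Write $\ell$ for the profile of levels. Let $B$ be a randomized procedure that maps level profiles to $\F$, and define
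\[
y_i(\ell)=\Pr[i\in B(\ell)],\qquad y_i^{\downarrow}(\ell)=\min_{b\ge\ell_i}y_i(b,\ell_{-i}).
\]

\begin{lemma}\label{lem:repair}
For every $\delta\in(0,1)$ there is a DSIC mechanism that makes $O(nL^2/\delta^2)$ calls to $B$ and has expected welfare at least $\sum_i\E[v_i\,y_i^{\downarrow}(\ell)]-\delta n\mu$.
\end{lemma}
\begin{proof}
Independently of the reports, draw $N=\lceil(L+1)/\delta^2\rceil$ random seeds for $B$. Let $\hat y_i(\ell)$ be the fraction of seeds for which $i\in B(\ell)$. On profile $\ell$, compute $\hat y_i(b,\ell_{-i})$ for all $i$ and $b$. Then run $B(\ell)$ with a uniformly chosen one of the seeds, and keep each selected agent $i$ with probability $\hat y_i^{\downarrow}(\ell)/\hat y_i(\ell)$. The outcome is feasible because $\F$ is downward-closed.

Given the seeds and the variables $\xi_1,\dots,\xi_n$, agent $i$ is served with probability exactly $\hat y_i^{\downarrow}(\ell)$. This is a nondecreasing step function of her report. So Myerson's lemma applies, and the payments are determined by the numbers already computed. Finally, each $\hat y_i(b,\ell_{-i})$ has variance at most $1/N$. Hence $\E\max_b|\hat y_i(b,\ell_{-i})-y_i(b,\ell_{-i})|\le\sqrt{(L+1)/N}\le\delta$, which gives $\E\,\hat y_i^{\downarrow}(\ell)\ge y_i^{\downarrow}(\ell)-\delta$.
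\end{proof}

\subsection{A Polynomial-Time Transformation}

We use $L=O(\log n)$ levels, and we listen only to a random group containing about a $1/\log L$ fraction of the agents. Each member of the group is replaced by a surrogate, chosen to make her allocation roughly monotone in expectation over the rest of the group. The danger is that the rest of the group changes which of her levels are likely to win. But a level has entropy only $O(\log L)$, so a random group reveals little about it. What remains is to choose surrogates in a way that tolerates a small constant error.

\paragraph{Surrogates.}
Let $\delta=1/(2n)$ and $L=\lceil\log_2(1/\delta)\rceil$. For agent $i$, choose $1=c_0>c_1>\dots>c_L>c_{L+1}=0$ such that $\int_0^{c_a}Q_i=2^{-a}\mu_i$ for $a\le L$. Level $b\in\{0,\dots,L\}$ is the interval $(c_{b+1},c_b]$. The integral of $Q_i$ over level $b$ is at least $2^{-b-1}\mu_i$. For $a\in[L]$, let $\nu_{i,a}$ be the probability distribution on level $a-1$ with density $2^aQ_i/\mu_i$.

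A \emph{surrogate rule} $\kappa$ specifies a distribution $\kappa(b,\cdot)$ on $\{1,\dots,b\}$ for each $b\in[L]$. An agent at level $b\ge1$ draws $a\sim\kappa(b,\cdot)$ and submits a quantile $z_i\sim\nu_{i,a}$. Only levels $b\ge a$ use $\nu_{i,a}$, and they have total probability $c_a$. So the density that they create at a point $u$ of level $a-1$ is at most
\[
c_a\,2^aQ_i(u)/\mu_i\ \le\ \frac{2^a}{\mu_i}\int_0^{c_a}Q_i\ =\ 1 .
\]
The shortfall from the uniform density has total mass $1-c_1$, which is the probability of level $0$. An agent at level $0$ draws $z_i$ from the normalized shortfall. Thus, for every $\kappa$, the surrogate of a truthful agent is exactly uniform.

Suppose that submitting from $\nu_{i,a}$ wins with probability $2^a\pi(a)$. The following quantity measures the welfare that survives the repair:
\[
\Val(\kappa,\pi)=\sum_{b=1}^L2^{-b}\min_{b'\ge b}\ \sum_a\kappa(b',a)\,2^a\pi(a).
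\]
In this subsection $\|\cdot\|$ is the $\ell_1$ norm.

\begin{lemma}\label{lem:robust}
Given $\pi\in\mathbb{R}_{\ge0}^L$, one can compute in polynomial time a surrogate rule $\kappa$ such that, for all $\pi'\in\mathbb{R}^L_{\ge0}$ and all $\alpha\ge0$,
\[
192\,\Val(\kappa,\pi')\ \ge\ \alpha\|\pi\|-64\,\|\alpha\pi-\pi'\| .
\]
\end{lemma}
\begin{proof}
The claim is trivial if $\alpha\pi=0$. The construction below is invariant under scaling $\pi$, so we may assume $\alpha=1$.

Let $F(a)=2^a\pi(a)$. Let $r_1$ be the first index where $F$ is positive. Let $r_{j+1}$ be the first index after $r_j$ where $F$ is at least $2F(r_j)$, for as long as there is one. Give $j$ the mass $m_j=\pi(r_j)$, and let $m=\sum_jm_j$. For $a\ge r_j$ and before the next selected index, $\pi(a)\le2\cdot2^{r_j-a}m_j$. Summing gives $m\ge\|\pi\|/4$.

For $h\le j$ define
\[
\lambda(j,h)=\sum_{g\le h}2^{g-h}\,\one\bigl[m_{h+1}+\dots+m_j\le(3/2)^{h-g}m_g\bigr],
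\qquad\Lambda_j=\sum_{h\le j}\lambda(j,h).
\]
Then $1\le\lambda(j,j)\le2$. For fixed $g\le h$, the indices $j>h$ that satisfy the indicator have total mass at most $(3/2)^{h-g}m_g$. Hence
\[
\sum_jm_j\Lambda_j\le2m+\sum_gm_g\sum_{h\ge g}(3/4)^{h-g}\le6m .
\]
Call $j$ \emph{usable} if $\Lambda_j\le12$. By Markov's inequality, usable indices have mass at least $m/2$. To define $\kappa(b,\cdot)$, take the largest usable $j$ with $r_j\le b$, and choose $a=r_h$ with probability $\lambda(j,h)/\Lambda_j$. If there is no such $j$, choose $a=1$.

Now fix $\pi'$. Call $j$ \emph{bad} if $\pi'(r_j)<m_j/2$. The bad indices have total mass $\beta\le2\|\pi-\pi'\|$. If $h$ is not bad, let $\beta_h$ be the mass of the maximal run of bad indices immediately after $h$. If $h$ is bad, let $\beta_h=0$. Then $\sum_h\beta_h\le\beta$.

Call $g$ \emph{safe} if it is usable, it is not bad, and $\beta_h\le(3/2)^{h-g}m_g$ for all $h\ge g$. An index that violates the last condition has $m_g\le\sum_{h\ge g}(2/3)^{h-g}\beta_h$, so such indices have total mass at most $3\beta$. The safe indices therefore have mass at least
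\[
m/2-4\beta\ \ge\ \|\pi\|/8-8\|\pi-\pi'\|.
\]

Let $g$ be safe and $b'\ge r_g$. The index $j$ that defines $\kappa(b',\cdot)$ satisfies $j\ge g$. Let $h$ be the largest index in $[g,j]$ that is not bad. Then $m_{h+1}+\dots+m_j\le\beta_h\le(3/2)^{h-g}m_g$, so $\lambda(j,h)\ge2^{g-h}$. Also $F(r_h)\ge2^{h-g}F(r_g)$. It follows that
\[
\sum_a\kappa(b',a)2^a\pi'(a)\ \ge\ \frac{2^{g-h}}{12}\cdot\frac{F(r_h)}2\ \ge\ \frac{F(r_g)}{24}.
\]
So the term $b=r_g$ of $\Val(\kappa,\pi')$ is at least $m_g/24$. Summing over safe $g$ proves the lemma.
\end{proof}

\paragraph{Pinning.}
Let $K=\lceil2^{15}\ln L\rceil$. Fix an agent $i$ and a partition of the other agents into groups $1,\dots,K$. Let $z_{-i}$ be uniform, and let $Z_j$ denote its coordinates in group $j$. For $0\le j\le K$ define
\[
\pi_i^j(a)=2^{-a}\Pr_{z_i\sim\nu_{i,a}}\bigl[i\in A(z)\mid Z_1,\dots,Z_j\bigr].
\]
This is a nonnegative vector-valued martingale in $j$, and $\pi_i^0$ does not depend on the partition. By the definition of $\nu_{i,a}$, the welfare that $A$ obtains from agent $i$ on level $a-1$ is $\mu_i\pi_i^0(a)$. On level $L$ it obtains at most $2^{-L}\mu_i\le\delta\mu_i$. Therefore
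\begin{equation}\label{eq:welpi}
\Wel(A)\le\sum_i\mu_i\bigl(\|\pi_i^0\|+\delta\bigr).
\end{equation}
Let $\alpha_j=\|\pi_i^j\|/\|\pi_i^{j-1}\|$. If the denominator vanishes, then so does the numerator almost surely, and we set $\alpha_j=0$.

\begin{lemma}\label{lem:pin}
If $J$ is uniform in $[K]$, then $\E\|\alpha_J\pi_i^{J-1}-\pi_i^J\|\le\|\pi_i^0\|/128$.
\end{lemma}
\begin{proof}
Assume $\pi_i^0\ne0$, since otherwise both sides vanish. Draw $a\in[L]$ with probability proportional to $2^{-a}$, draw $z_i\sim\nu_{i,a}$ and a uniform $z_{-i}$, and condition on $i\in A(z)$. Write $\E^*$ for expectation under this law. Under it, $(Z_1,\dots,Z_j)$ has density $\|\pi_i^j\|/\|\pi_i^0\|$, and the posterior of $a$ given these variables is $p^j=\pi_i^j/\|\pi_i^j\|$. Thus
\[
\E\|\alpha_j\pi_i^{j-1}-\pi_i^j\|=\|\pi_i^0\|\;\E^*\|p^{j-1}-p^j\| .
\]
By Pinsker's inequality and the chain rule for mutual information under the same law,
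\[
\sum_{j=1}^K\E^*\|p^{j-1}-p^j\|^2\le2\sum_{j=1}^KI(a;Z_j\mid Z_1,\dots,Z_{j-1})\le2\ln L .
\]
By Cauchy--Schwarz, the average of $\E^*\|p^{j-1}-p^j\|$ over $j$ is at most $\sqrt{2\ln L/K}\le1/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
The transformation first performs the following steps, without looking at the reports.
\begin{enumerate}
\item Assign each agent independently to a uniformly random group in $[K]$, and draw $J$ uniformly from $[K]$.
\item Draw and fix uniform quantiles for all agents in groups $1,\dots,J-1$.
\item For each $i$ in group $J$, estimate each coordinate of $\pi_i^{J-1}$ from $\lceil1/\delta^2\rceil$ fresh queries. Apply Lemma~\ref{lem:robust} to the estimate $\hat\pi_i$ to obtain a rule $\kappa_i$.
\end{enumerate}
Let $\omega$ denote all of this randomness. Given $\omega$, the procedure $B(\ell)$ returns $A(z)$. Here $z$ consists of the fixed quantiles for groups before $J$, surrogates drawn using the rules $\kappa_i$ for group $J$, and fresh uniform quantiles for groups after $J$. We apply Lemma~\ref{lem:repair} to $B$ with accuracy $\delta$. The resulting mechanism is DSIC and runs in polynomial time.

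Fix $i$ and the groups of the other agents, and condition on $i$ being in group $J$. This event has probability $1/K$ and leaves $J$ uniform. For $b\ge1$, the probability $y_i(b,\ell_{-i})$ is the expectation of $\sum_a\kappa_i(b,a)2^a\pi_i^J(a)$ over the surrogates $Z_J$ of the rest of the group. A minimum of expectations is at least the expectation of the minimum. Also $u_i$ is independent of $(\omega,\ell_{-i})$. Hence, under this conditioning,
\[
\E[v_i\,y_i^{\downarrow}(\ell)]\ \ge\ \frac{\mu_i}2\,\E\,\Val(\kappa_i,\pi_i^J).
\]

Let $\Delta=\|\hat\pi_i-\pi_i^{J-1}\|$. It is a function of $\omega$, and $\E\Delta\le\sum_a2^{-a}\delta\le\delta$. Lemma~\ref{lem:robust} with $\alpha=\alpha_J$ and the triangle inequality give
\[
192\,\Val(\kappa_i,\pi_i^J)\ \ge\ \|\pi_i^J\|-64\,\|\alpha_J\pi_i^{J-1}-\pi_i^J\|-65\,\alpha_J\Delta .
\]
Given $\omega$, and averaging over the agents' values, the surrogates $Z_J$ are independent and uniform. So $\E[\alpha_J\mid\omega]\le1$, $\;\E\|\pi_i^J\|=\|\pi_i^0\|$, and Lemma~\ref{lem:pin} applies. The right side therefore has expectation at least $\|\pi_i^0\|/2-65\delta$.

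Remove the conditioning and sum over $i$. By Lemma~\ref{lem:repair} and \eqref{eq:welpi}, the mechanism has expected welfare at least
\[
\sum_i\frac{\mu_i}{384K}\Bigl(\frac{\|\pi_i^0\|}2-65\delta\Bigr)-\delta n\mu\ \ge\ \frac{\Wel(A)}{768K}-2\delta n\mu\ =\ \frac{\Wel(A)}{768K}-\mu .
\]
Run it with probability $1/2$. Otherwise serve only an agent of mean $\mu$, free of charge. This lottery is DSIC and has welfare at least $\Wel(A)/(1536K)$, and $K=O(\log\log n)$.
\end{proof}

\subsection{Almost No Loss with Quasi-Polynomially Many Queries}

If a small fraction of the input is resampled, the allocation probabilities of $A$ become close to low-degree polynomials, which can be learned. We then match entire profiles to surrogate profiles so as to maximize the learned welfare. This makes the learned rule exactly monotone. Since the matching preserves the prior, it does not increase the average learning error, and so the repair costs little.

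\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $\delta=\eps/6$, $m=\lceil n^2/\delta\rceil$, $L=m^2$ and $\gamma=m^{-4}$.

\emph{Levels.} Level $b\in[L]$ is the interval $\bigl(\frac{L-b}L,\frac{L-b+1}L\bigr]$, so $\ell$ is uniform on $[L]^n$. Call the levels contained in $(0,1/m]$ \emph{top} levels. Define
\[
\tau_i=Q_i(1/m)\le m\mu_i,\qquad w_i(b)=\min\bigl\{Q_i\bigl(\tfrac{L-b+1}L\bigr),\tau_i\bigr\},\qquad w_i(L+1)=\tau_i .
\]
Then $w_i$ is nondecreasing and $w_i(\ell_i)\le\min\{v_i,\tau_i\}\le w_i(\ell_i+1)$. By telescoping, $\E[\min\{v_i,\tau_i\}-w_i(\ell_i)]\le\tau_i/L\le\mu/m$.

Write $w(\ell)=(w_i(\ell_i))_i$ and $\bar A_i(\ell)=\Pr[i\in A(u)\mid\ell]$, and let $X=\sum_i\E(v_i-\tau_i)_+$. We obtain
\begin{equation}\label{eq:disc}
\Wel(A)\le\E[w\cdot\bar A]+X+n\mu/m .
\end{equation}

\emph{Smoothing.} Let $B_0(\ell)$ redraw each level independently with probability $\delta$, draw uniform quantiles within the resulting levels, and run $A$. Let $f_i(\ell)=\Pr[i\in B_0(\ell)]$. Agent $i$ keeps her level with probability at least $1-\delta$, and the other levels remain uniform. Hence $\E[w\cdot f]\ge(1-\delta)\E[w\cdot\bar A]$.

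\emph{Learning.} Take a real orthonormal basis, under the uniform measure, for the functions on $[L]$, containing the constant $1$. Let $\chi$ range over the product basis on $[L]^n$, and let $|\chi|$ be its number of nonconstant factors. Then
\[
f_i=\sum_\chi(1-\delta)^{|\chi|}\,\E[\bar A_i\chi]\,\chi .
\]
Let $d=\lceil\delta^{-1}\ln(2/\gamma)\rceil$. By Parseval's identity, the terms with $|\chi|>d$ have total squared $L_2$ norm at most $(1-\delta)^{2d}\le\gamma^2/4$. There are at most $(nL)^d$ other terms.

Query $A$ on $N=\lceil2(nL)^d/\gamma^2\rceil$ independent uniform profiles. For $|\chi|\le d$, estimate $\E[\bar A_i\chi]$ by the empirical mean of $\one[i\in A(u)]\,\chi(\ell)$. Each estimate is unbiased and has variance at most $1/N$. Let $g_i$ be the truncated expansion of $f_i$ with these estimates substituted. Over the samples and a uniform $\ell$, we have $\E(g_i-f_i)^2\le\gamma^2/2+\gamma^2/4$, and so $\E|g_i-f_i|\le\gamma$.

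\emph{Matching.} Choose a permutation $\sigma$ of $[L]^n$ that maximizes $\sum_\ell w(\ell)\cdot g(\sigma(\ell))$. Among the maximizers, choose one that maximizes $\sum_\ell\ell\cdot g(\sigma(\ell))$. This uses no queries and does not depend on the reports.

The function $b\mapsto g_i(\sigma(b,\ell_{-i}))$ is nondecreasing. Otherwise, exchanging the images of two violating profiles would weakly increase the first objective and strictly increase the second. Let $h_i(\ell)=\min_{b\ge\ell_i}f_i(\sigma(b,\ell_{-i}))\in[0,1]$. By this monotonicity,
\[
h_i(\ell)\ \ge\ g_i(\sigma(\ell))-\sum_{b=1}^L|f_i-g_i|(\sigma(b,\ell_{-i})).
\]
Since $\sigma$ is a permutation, the last sum has expectation at most $L\gamma$. Comparing $\sigma$ with the identity, and using $0\le w_i\le m\mu$, we get
\begin{equation}\label{eq:h}
\E[w\cdot h]\ \ge\ \E[w\cdot g]-nm\mu L\gamma\ \ge\ \E[w\cdot f]-nm\mu(L+1)\gamma\ \ge\ (1-\delta)\E[w\cdot\bar A]-2n\mu/m .
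\end{equation}

\emph{The mechanism.} If some agent is at a top level, let $B(\ell)$ serve only the first such agent. Otherwise let $B(\ell)=B_0(\sigma(\ell))$. Apply Lemma~\ref{lem:repair} to $B$ with accuracy $1/m$. The result is DSIC and makes $N+O(nL^2m^2)=(n/\eps)^{O(\eps^{-1}\log(n/\eps))}$ queries.

Suppose that no agent other than $i$ is at a top level. If $i$ is at a top level, then $y_i^{\downarrow}(\ell)=1$ and $v_i\ge\tau_i$. If she is not, then $y_i^{\downarrow}(\ell)\ge h_i(\ell)$ and $v_i\le\tau_i$. In both cases
\[
v_i\,y_i^{\downarrow}(\ell)\ \ge\ w_i(\ell_i)h_i(\ell)+(v_i-\tau_i)_+ .
\]
The right side never exceeds $v_i$. The excluded event has probability at most $n/m$ and is independent of $v_i$, so it costs at most $n\mu/m$ for each agent. By Lemma~\ref{lem:repair}, \eqref{eq:h} and \eqref{eq:disc}, the expected welfare is at least
\[
\E[w\cdot h]+X-\frac{(n^2+n)\mu}m\ \ge\ (1-\delta)\Wel(A)-\frac{(n^2+4n)\mu}m\ \ge\ (1-\delta)\Wel(A)-5\delta\mu .
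\]
Finally, with probability $5\delta$, replace this mechanism by the one that serves only an agent of mean $\mu$, free of charge. This cancels the additive term and leaves welfare at least $(1-5\delta)(1-\delta)\Wel(A)\ge(1-\eps)\Wel(A)$.
\end{proof}

\section{Conclusion}

For an additive buyer, the optimal loss of a black-box transformation with $q$ queries is $\Theta(\sqrt{n/\log q})$. Up to a constant factor, nothing beats offering a menu of sampled outcomes and single goods, even with adaptive queries and a feasibility oracle. For single-parameter agents the same bound governs MIDR transformations, while DSIC transformations can do far better.

Two questions about DSIC transformations remain. Is a constant loss possible in polynomial time, or at least with polynomially many queries? And what is possible when the constraint is not downward-closed, so that the repair of Lemma~\ref{lem:repair} is unavailable?

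\end{document}
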